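\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ep}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\rs}{\mathfrak{r}_{\mathrm{stat}}}
\newcommand{\rr}{\mathfrak{r}_{\mathrm{rest}}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title[Vector autoregression with unknown noise covariance]{The Sample Complexity of Stationary Vector Autoregression with Unknown Noise Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many observations are needed to learn the transition matrix of a $p$-dimensional stationary Gaussian autoregression in operator norm. The matrix has bounded norm, the noise covariance is unknown and well conditioned, and the mixing time is unrestricted. Existing lower bounds are linear in $p$, while the least squares guarantees for such systems are at least quadratic. We prove that the minimax error from $n$ observations is of order $\min\{1,\sqrt{p/n}+p^2/n\}$, with no logarithmic gap. Thus every estimator needs order $p^2$ observations, whereas order $p$ suffice for regression with independent data. The lower bound construction resembles benign overfitting in time series: some coordinates interpolate, with negligible coefficients, exactly the part of the other coordinates that identifies the model. For systems started at rest, we prove the same upper bound and show that order $p^{3/2}$ observations are necessary.
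\end{abstract}

\maketitle

\section{Introduction}

We observe one trajectory $x_0,\ldots,x_n\in\R^p$ of the vector autoregression
\begin{align}\label{def:model}
 x_t=Ax_{t-1}+w_t,\qquad t=1,\ldots,n,
\end{align}
where the $w_t\sim N(0,\Sigma)$ are independent of each other and of $x_0$. Both $A$ and $\Sigma$ are unknown. We assume that $A$ is non-explosive with bounded norm and that $\Sigma$ is well conditioned, so that every direction is excited at every step. The problem is to find how large $n$ must be to estimate $A$ within $\varepsilon$ in operator norm.

With independent regressors, the answer would be of order $p/\varepsilon^2$. Whether dependence increases this number, and whether mixing is needed to attain it, are basic questions in the finite-sample theory of system identification \cite{SMTJR,TZMP}. For $x_0=0$ and $\Sigma=I$, Simchowitz et al.\ \cite[Theorem 2.1]{SMTJR} showed without any mixing condition that, after a burn-in, the least squares error is at most of order
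\begin{align}\label{eq:known}
 \sqrt{\frac{p\log(p/\delta)+\log\det\Gamma_n}{n}},\qquad \Gamma_n=\sum_{t<n}A^t(A^t)^\top,
\end{align}
with probability $1-\delta$. For non-normal $A$, the log-determinant can be as large as $p^2\log n$. Uniformly over the class, this gives $p^2/\varepsilon^2$ observations up to logarithms, while the known lower bounds are of order $p/\varepsilon^2$. Two questions remain. Is the additional factor $p$ a defect of least squares or its analysis, or is it unavoidable? If it is unavoidable, how does it interact with $\varepsilon$?

We answer both for stationary processes. The sample complexity is of order
\begin{align*}
 \frac{p+\log(1/\delta)}{\varepsilon^2}+\frac{p^2}{\varepsilon}.
\end{align*}
Specifically: (i) we prove that no estimator avoids the term $p^2/\varepsilon$; (ii) we give an explicit estimator that attains this bound from every initial state; and (iii) for $x_0=0$, we prove a lower bound with $p^{3/2}/\varepsilon$ in place of $p^2/\varepsilon$. Result (iii) rules out a linear sample complexity for systems started at rest, but it does not match the upper bound.

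Our lower bound has a parallel in the study of benign overfitting by Nakakita and Imaizumi \cite{NI}. They observed that the minimum norm interpolator is unchanged when the design and the response are multiplied on the left by the same invertible matrix. Owing to this \emph{implicit decorrelation}, the cost of interpolating a noise with temporal covariance $\Upsilon$ is governed by $\Xi^{-1}\Upsilon$, where $\Xi$ is a reference temporal covariance of the covariates. The absolute size of $\Upsilon$ is irrelevant. Our impossibility result also concerns the cost of interpolating a noise. If a noise component can be interpolated with negligible coefficients, then no procedure can decide whether it is present. We construct two well-separated autoregressions that differ by an exponentially large component, and add coordinates that interpolate this component. For the upper bound, we show that the Gram matrix of any non-explosive trajectory is within a factor $e^{O(p)}n^{O(1)}$ of a deterministic reference matrix. This is a weak analogue of the coherence condition in \cite{NI}, and it holds without further assumptions.

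\subsection{Related studies}

\textit{Upper bounds}:
In high-dimensional time series, guarantees for stationary autoregressions depend on a contraction or spectral stability constant \cite{NW,BM}. The analyses \cite{SMTJR,SR} replace such constants with logarithms of Gramians; see \cite{TZMP} for general $\Sigma$. For strictly stable systems, sharp bounds for least squares hold after a burn-in that depends on stability \cite{JP,ZT}. Joint estimation of $A$ and $\Sigma$ is analyzed in \cite{HL} under a bound on the Gramian.

\textit{Lower bounds}:
The minimax bounds in \cite{SMTJR} are at most linear in $p$. Tsiamis and Pappas \cite{TP} proved exponential lower bounds for under-excited systems and polynomial upper bounds for directly excited ones, such as ours. Tu et al.\ \cite{TFS} found an extra dimension factor in a different problem, namely prediction risk for regression on dynamically generated covariates. Naeem and Pajic \cite{NP} argued that least squares deteriorates on large Jordan blocks. Least squares is also inconsistent for repeated explosive roots \cite{PM,SR}, where a combination of coordinates behaves as a time-reversed autoregression; this phenomenon motivated our construction. To our knowledge, no superlinear lower bound valid for all estimators was known for the class considered here.

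\textit{Two-sided autoregression}:
Our estimator uses the regression of each odd-time state on its two neighbors. This device is classical. It was introduced for exact tests by Ogawara \cite{Og} and Hannan \cite{Ha}, and developed by Dufour and Torr\`es \cite{DT}; see also the coding method of Besag \cite{Be}.

\subsection{Organization}
Section \ref{sec:setting} defines the model class and the estimator. Section \ref{sec:result} states the upper and lower bounds, and Section \ref{sec:rate} deduces the minimax rate. Section \ref{sec:outline} explains the lower bounds. Section \ref{sec:example} gives examples, and Section \ref{sec:conclusion} discusses what remains open. Complete proofs are in the appendix.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $\rho(\cdot)$ for the spectral radius, and $\sigma_i(\cdot)$ for the $i$-th largest singular value. The positive semi-definite order is $\preceq$, and $\TV$ is the total variation distance between laws. The forward difference is $\Delta\psi_t=\psi_{t+1}-\psi_t$, and $\cP_K$ is the space of real polynomials of degree less than $K$. The letters $c,C$ denote positive absolute constants that may change between occurrences. For a failure probability $\delta$, we put $\bar p=p+\log(1/\delta)$.

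\section{Setting and assumption}\label{sec:setting}

\subsection{Model class and minimax error}
For $M>0$, let
\begin{align*}
 \mathcal C_p(M)=\{(A,\Sigma):\ \rho(A)\le1,\ \|A\|\le M,\ \tfrac12I\preceq\Sigma\preceq2I\}.
\end{align*}
In the \emph{stationary} experiment, we also require $\rho(A)<1$ and draw $x_0$ from the stationary law. In the experiment \emph{at rest}, we set $x_0=0$.

\begin{definition}[minimax error]
Fix $n,p,M$, and $\delta$. We denote by $\rs$ the infimum of all $\varepsilon$ for which some estimator $\tilde A(x_0,\ldots,x_n)$ satisfies $P(\|\tilde A-A\|>\varepsilon)\le\delta$ for every system in the stationary experiment. We define $\rr$ in the same way for the experiment at rest.
\end{definition}

\subsection{Estimator}
Let $\tilde n=\lfloor n/2\rfloor>2p$. We run two least squares regressions. First, we regress $x_t$ on $x_{t-1}$ for $t=1,\ldots,n$, and let $\hat\Sigma$ be the sum of outer products of the residuals divided by $n$. Second, we regress $x_{2j-1}$ on $(x_{2j-2},x_{2j})$ for $j=1,\ldots,\tilde n$. Let $\hat\Phi$ be the coefficient matrix of $x_{2j-2}$, and let $\hat\Psi$ be the sum of outer products of these residuals divided by $\tilde n-2p$. The estimator is
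\begin{align}\label{def:est}
 \hat A=\hat\Sigma\,\hat\Psi^{-1}\hat\Phi .
\end{align}
It has no tuning parameter. The factor $\hat\Psi^{-1}\hat\Phi$ estimates $\Sigma^{-1}A$.

\section{Non-asymptotic risk analysis}\label{sec:result}

\subsection{Upper bound on the error}
The system enters the upper bound only through
\begin{align*}
 \kappa=\|\Sigma^{-1/2}(\Sigma+A\Sigma A^\top)\Sigma^{-1/2}\|,
\end{align*}
which compares the two-step and one-step prediction covariances. On $\mathcal C_p(M)$, we have $\kappa\le1+4M^2$.

\begin{theorem}\label{thm:upper}
Let $\rho(A)\le1$, let $\Sigma$ be positive definite, and let $x_0$ have any law. If $\delta\in(0,1/2)$ and $n\ge C\bar p$, then with probability at least $1-\delta$,
\begin{align*}
 \|\Sigma^{-1/2}(\hat A-A)\Sigma^{1/2}\|\le C\kappa\left(\sqrt{\frac{\bar p}{n}}+\frac{p^2}{n}\right).
\end{align*}
\end{theorem}

Compared with the worst case of \eqref{eq:known}, the quadratic term has moved outside the square root and has lost its logarithm. The bound is also uniform in the initial state. This matters in the stationary experiment, where the variance of $x_0$ is unbounded over the class.

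\subsection{Lower bound on the error}

\begin{theorem}\label{thm:lower}
For all $n,p\ge1$, $M\ge6$, and $\delta\in(0,1/8]$, the following hold:
\begin{enumerate}
 \item[(i)] $\displaystyle \rs\ge c\min\Bigl\{1,\sqrt{\bar p/n}+p^2/n\Bigr\}$;
 \item[(ii)] $\displaystyle \rr\ge c\min\Bigl\{1,\sqrt{\bar p/n}+p^{3/2}/n\Bigr\}$.
\end{enumerate}
\end{theorem}

The term $\sqrt{\bar p/n}$ is standard, and the other terms are new. The systems that produce $p^2/n$ in (i) satisfy $\|A\|\le1.1$ and $0.9I\preceq\Sigma\preceq1.1I$. The difficulty therefore comes neither from a large one-step gain nor from weak excitation.

\section{Minimax convergence rate}\label{sec:rate}

\begin{corollary}\label{cor:rate}
Fix $M\ge6$. For all $n,p\ge1$ and $\delta\in(0,1/8]$,
\begin{align*}
 \rs\asymp\min\left\{1,\sqrt{\frac{p+\log(1/\delta)}{n}}+\frac{p^2}{n}\right\},
\end{align*}
with constants depending only on $M$. In particular, for $\varepsilon\le c$, accuracy $\varepsilon$ requires, and is attained with, order $\bar p/\varepsilon^2+p^2/\varepsilon$ observations.
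\end{corollary}

\begin{proof}
For $n\ge C\bar p$, apply Theorem \ref{thm:upper} and $\|\Sigma^{1/2}\|\|\Sigma^{-1/2}\|\le2$. For smaller $n$, the estimator $0$ has error at most $M$. The lower bound is Theorem \ref{thm:lower}(i).
\end{proof}

At a fixed confidence level there are three regimes. Up to $n\asymp p^2$, the minimax error is of constant order. Between $p^2$ and $p^3$, it decreases as $p^2/n$. The rate for independent data is reached only at $n\asymp p^3$.

\section{Proof outline of lower bounds}\label{sec:outline}

Take independent autoregressions $x_t$ and $y_t$ with parameters $(B,I)$ and $(A_y,\Sigma_y)$. For any matrix $G$, the pair $(x_t,\,Gx_t+y_t)$ is again an autoregression, with parameters
\begin{align}\label{eq:shear}
 A=\begin{pmatrix}B&0\\GB-A_yG&A_y\end{pmatrix},\qquad
 \Sigma=\begin{pmatrix}I&0\\G&I\end{pmatrix}\begin{pmatrix}I&0\\0&\Sigma_y\end{pmatrix}\begin{pmatrix}I&G^\top\\0&I\end{pmatrix}.
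\end{align}
It is also a regression of the type studied in \cite{NI}, with covariates $x_t$, coefficient $G$, and temporally dependent noise $y_t$. The next lemma says that a part $R$ of this noise is undetectable if the covariates nearly interpolate it with a small coefficient $G'$. Rows of $X,Y,U,R$ are indexed by time.

\begin{lemma}[interpolated noise is invisible]\label{lem:absorb}
Let $Y$, $G$, and $(X,U,R,G')$ be independent. Suppose that $Y$ is Gaussian and that the covariance of its entries is at least $I/5$. Suppose that $G$ has at most $p^2$ entries, independent and uniform on $[-p^{-2},p^{-2}]$. If
\begin{align}\label{eq:absorb}
 \|G'\|_F+\|R-XG'^\top\|_F\le p^{-4}
\end{align}
with probability at least $1-\beta$, then
\begin{align*}
 \TV\bigl((X,\,XG^\top+Y+U+R),\ (X,\,XG^\top+Y+U)\bigr)\le\beta+2/p.
\end{align*}
\end{lemma}

We apply it to the following pair of systems.

\begin{proposition}\label{prop:pair}
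Let $k$ exceed an absolute constant, and let $k^{-4}\le a\le1/(100k)$. There are $k$-dimensional systems $(A_i,\Sigma_i)$, $i=0,1$, with $\rho(A_i)<1$, $\|A_i\|\le1.01$, and $\frac{10}{11}I\preceq\Sigma_i\preceq I$, such that:
\begin{enumerate}
 \item[(a)] $\|A_0-A_1\|\ge cka$.
 \item[(b)] Their stationary solutions can be realized as $Y^0=Y^1+R$, where $R$ is a centered stationary Gaussian process independent of $Y^1$.
 \item[(c)] A linear filter of $R$ gives a process $R^\circ$ such that
 \begin{align*}
  \Ep\|R_t-R_t^\circ\|^2\le e^{-k/2},\qquad \Ep\|\Delta^kR_t^\circ\|^2\le(18a)^{2k},
 \end{align*}
 and the covariance of $(R_0^\circ,\ldots,R_{k-1}^\circ)$ has rank at most $6k$.
\end{enumerate}
\end{proposition}

The intuition is as follows. By the Kolmogorov--Szeg\H{o} formula, $\log\det\Sigma$ is the average log-determinant of the spectral density. Changing the density by a factor $e^{k}$ on a band of width $a$ therefore changes $\log\det\Sigma$ by about $ka$. Over $n$ steps, this band is spanned to exponential accuracy by polynomials of degree $O(k+an)$. Hence $O(k+an)$ suitable covariates interpolate the whole change. The constraint $k+an\lesssim p$ allows $ka\asymp p^2/n$.

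In the stationary experiment, weakly damped oscillators serve as covariates. At rest, the covariates we construct reproduce only polynomials that are negligible before time zero, which leaves $O(k)$ degrees of freedom exposed. We hide those by mixing order $k$ copies of the system with a random rotation. This requires $k^2\lesssim p$ and gives $p^{3/2}/n$.

\section{Example}\label{sec:example}

\subsection{Integrated processes}
Let $A$ be a Jordan block of size $p$ with eigenvalue one, and let $\Sigma=I$, unknown to the statistician. Then $\log\det\Gamma_n\sim p^2\log n$ as $n\to\infty$, so \eqref{eq:known} is of order $p\sqrt{\log n/n}$. Since $\kappa\le5$, Theorem \ref{thm:upper} gives order $\sqrt{p/n}$ at fixed confidence as soon as $n\ge Cp^3$.

\subsection{Systems with inputs}
Let $x_t=Ax_{t-1}+Bu_{t-1}+w_t$ with observed independent inputs $u_t\sim N(0,I)$. The process $(x_t,u_t)$ follows \eqref{def:model} with transition matrix $\left(\begin{smallmatrix}A&B\\0&0\end{smallmatrix}\right)$, whose spectral radius is $\rho(A)$. Theorem \ref{thm:upper} thus applies to the estimation of $(A,B)$, with $p$ the total dimension of the state and the input.

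\section{Conclusion and discussion}\label{sec:conclusion}

We determined the minimax error for stationary Gaussian autoregressions with unknown noise covariance. No mixing condition is needed for uniform consistency, but dependence costs an additional $p^2/\varepsilon$ observations.

There are three limitations. First, for $x_0=0$, we locate the sample complexity at constant accuracy only between $p^{3/2}$ and $p^2$. Second, the systems in Theorem \ref{thm:lower}(i) have a very small spectral gap, which we do not quantify. The rate under a prescribed bound on the mixing time is not determined here. Third, our upper bound uses Gaussian noise, and we have not optimized its dependence on $M$.

\appendix

\section{Cited results}

Besides Fano's and von Neumann's inequalities and Gaussian concentration, we use the following.

\begin{enumerate}
\item[(F1)] \cite[Theorem II.13]{DS} The singular values of an $r\times r'$ standard Gaussian matrix with $r\ge r'$ lie within $\sqrt{r'}+s$ of $\sqrt r$ with probability at least $1-2e^{-s^2/2}$.

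\item[(F2)] \cite[Theorem 1]{APS} Let the rows of $X$ be predictable for a filtration, and let the entries of $\xi$ be adapted and conditionally $N(0,1)$. For a deterministic positive definite $V_1$, with probability at least $1-\delta$,
\begin{align*}
 \|(X^\top X+V_1)^{-1/2}X^\top\xi\|^2\le\log\det(I+V_1^{-1}X^\top X)+2\log(1/\delta).
\end{align*}

\item[(F3)] Skoda's division theorem \cite[Th\'eor\`eme 1]{Sk}, in two variables and with $\alpha=3/2$. Let $F=(F_1,\ldots,F_{10})$ be holomorphic on the unit bidisc, with $\int\|F\|^{-8}<\infty$ for Lebesgue measure. Then there is a holomorphic $h=(h_1,\ldots,h_{10})$ such that $\sum_rh_rF_r=1$ and $\int\|h\|^2\|F\|^{-6}\le3\int\|F\|^{-8}$.

\item[(F4)] \cite[Chapter 2]{Ts} Any test between two laws errs, under one of them, with probability at least $(1-\TV)/2$. This quantity is at least $e^{-\mathrm{KL}}/4$, where $\mathrm{KL}$ is the Kullback--Leibler divergence.
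\end{enumerate}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
\textbf{(Step 1: reduction)}
Under an invertible change of variables $x_t\mapsto Lx_t$, the estimator becomes $L\hat AL^{-1}$. We may therefore assume $\Sigma=I$, so that $\kappa=1+\|A\|^2$. We condition on $x_0$. It suffices to obtain failure probability $C\delta$ and then rescale $\delta$.

\textbf{(Step 2: the noise covariance)}
Let $X$ and $W$ have rows $x_{t-1}^\top$ and $w_t^\top$, $1\le t\le n$. Let $\Pi$ be the projection onto the column space of $X$. Then $\hat\Sigma=W^\top(I-\Pi)W/n$. By (F1), $\|W^\top W/n-I\|\le C\sqrt{\bar p/n}\le1$, and hence $\|\hat\Sigma\|\le2$.

Put $V=X^\top X$ and $V_1=\Ep V/\varrho$, with $\varrho$ from Lemma \ref{lem:gram}. On the event of that lemma, $V_1\preceq V\preceq\varrho^2V_1$, and so $V^{-1}\preceq2(V+V_1)^{-1}$. Apply (F2) to $\xi=Wv$ for each $v$ in a $1/2$-net of the unit sphere of size at most $5^p$. This gives
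\begin{align*}
 \|\Pi W\|^2\le8\{p\log(1+\varrho^2)+2\log(5^p/\delta)\}\le C\{p^2+p\log n+\log(1/\delta)\}.
\end{align*}
Since $p\log n=p\log p+p\log(n/p)\le p^2+\sqrt{pn}$, we obtain $\|\hat\Sigma-I\|\le C(\sqrt{\bar p/n}+p^2/n)$.

\textbf{(Step 3: conclusion)}
Write $\hat A-A=\hat\Sigma(\hat\Psi^{-1}\hat\Phi-A)+(\hat\Sigma-I)A$, and apply Lemma \ref{lem:two} and Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
It suffices to prove each term of each bound separately.

\textbf{(Step 1: the parametric term)}
For $\|A\|\le1/2$, take $\Sigma=I-AA^\top$. The covariance of $x_t$ equals $I$ in the stationary experiment and is at most $I$ at rest. In both cases, the chain rule bounds the divergence from the system $(0,I)$ by $-\frac n2\log\det(I-AA^\top)\le n\|A\|_F^2$.

By comparison of volumes, the operator norm ball of radius $48\varepsilon$ contains $16^{p^2}$ points at mutual distance at least $3\varepsilon$. For $\varepsilon=\min\{1,\sqrt{p/n}\}/100$, each has divergence at most $p^2/4$. Fano's inequality gives failure probability at least $1/2$. Next, compare $A=0$ with $A=3\varepsilon e_1e_1^\top$ for $\varepsilon=\min\{1,\sqrt{\log(1/\delta)/n}\}/6$. By (F4), the failure probability is at least $\delta^{1/4}/4>\delta$. This proves the term $\min\{1,\sqrt{\bar p/n}\}$.

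That term implies the theorem when $p$ is bounded or $n\le p$. It also implies (i) when $n\ge p^3$, and (ii) when $n\ge p^2$. We consider the remaining cases. Below, $o(1)$ refers to $p\to\infty$, uniformly in the remaining range of $n$.

\textbf{(Step 2: common construction)}
We will choose integers $k$ and $K\ge2k$, and apply Proposition \ref{prop:pair} with
\begin{align}\label{eq:a}
 a=\min\Bigl\{\frac1{100k},\frac K{400n}\Bigr\},\qquad\text{so that}\qquad\frac{18a(2n+1)}K\le e^{-2}.
\end{align}
In both applications, $a\ge k^{-4}$ for large $p$. We use the systems \eqref{eq:shear} with $\|B\|\le5$, $\rho(B)\le1$, and $G$ drawn as in Lemma \ref{lem:absorb}. Unused coordinates are independent white noise. Since $\|G\|\le1/p$, all these systems belong to $\mathcal C_p(6)$ for large $p$.

We will construct two priors whose blocks $A_y$ are always at distance $\|A_0-A_1\|$, and whose mixture laws for the trajectory are within $1/2$ in total variation. By (F4), the minimax error is then at least $\|A_0-A_1\|/2\ge cka$.

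Note that $\|\Sigma_1^{-1}\|(1+\|A_1\|)^2\le5$. This bounds both the inverse spectral density of system 1 and the precision matrix of its path started at rest. Hence the stationary path on $\{0,\ldots,n\}$ and the path at rest on $\{1,\ldots,n\}$ have covariance at least $I/5$.

\textbf{(Step 3: proof of the statement (i))}
Take $k=\lfloor p/3\rfloor$ and $K=2k$. Then $ka\ge c\min\{1,p^2/n\}$. Under prior $i$, let $(A_y,\Sigma_y)=(A_i,\Sigma_i)$.

Let $q$ be the coordinatewise projection of $R^\circ$ onto $\cP_K$ on $\{0,\ldots,n\}$. By Proposition \ref{prop:pair}(c), Lemma \ref{lem:jackson}, and \eqref{eq:a},
\begin{align*}
 \Ep\sum_{t=0}^n\|R_t-q_t\|^2\le2(n+1)(e^{-k/2}+e^{-4k})=o(p^{-10}).
\end{align*}
Take the stationary covariates of Lemma \ref{lem:osc} with tolerance $p^{-5}$. Then \eqref{eq:absorb} holds with probability $1-o(1)$. The observations under the two priors are $(X,XG^\top+Y^1+R)$ and $(X,XG^\top+Y^1)$. By Lemma \ref{lem:absorb} with $U=0$, their distance is $o(1)$.

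\textbf{(Step 4: decomposition at rest)}
Now take $k=\lfloor\sqrt p/50\rfloor$, $K=\lfloor p/20\rfloor$, $\nu=8k$, and $m=100\nu+1$. Then $mk+10K\le p$, $K\le n$, and $ka\ge c\min\{1,p^{3/2}/n\}$.

The process $y_t^i=Y_t^i-A_i^tY_0^i$ is system $i$ started at rest. Let $\mathcal G$ be the $\sigma$-field generated by $R_0,R^\circ_0,\ldots,R^\circ_{k-1}$, and put $R^\perp=R-\Ep[R\mid\mathcal G]$. Then
\begin{align*}
 y_t^0=y_t^1+R_t^\perp+\bigl\{A_1^tY_0^1+\Ep[R_t\mid\mathcal G]-A_0^t(Y_0^1+R_0)\bigr\}.
\end{align*}
The three terms are independent Gaussian processes. The covariance of the last has rank at most $k+k+6k=\nu$. Regarding paths as vectors in $\R^{nk}$, we can therefore write
\begin{align}\label{eq:dec}
 y^0=y^1+R^\perp+H\zeta,\qquad\zeta\sim N(0,I_\nu),
\end{align}
with a deterministic matrix $H$.

Let $x_t\in\R^{10K}$ be the covariates of Lemma \ref{lem:synth}. We show that they nearly interpolate $R^\perp$. Let $\psi_t$ be one coordinate of $R_t^\circ-\Ep[R_t^\circ\mid\mathcal G]$ for $0\le t\le n$, and set $\psi_t=0$ for $-n\le t<0$. Since $\psi_0=\cdots=\psi_{k-1}=0$, we have $\Delta^k\psi_t=0$ for $t<0$. Subtracting a conditional mean does not increase second moments, so
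\begin{align*}
 \Ep\|\Delta^k\psi\|^2\le(n+1)(18a)^{2k}.
\end{align*}
Summing $k$ times gives $|\psi_t|\le\binom tk\|\Delta^k\psi\|\le2^t\|\Delta^k\psi\|$ for $t\ge0$. Let $q$ be the projection of $\psi$ onto $\cP_K$ on $\{-n,\ldots,n\}$. With the norm $|\cdot|_*$ of Lemma \ref{lem:synth}, Lemma \ref{lem:jackson} yields
\begin{align*}
 \|\psi-q\|+|q|_*\le3\Bigl(\frac{2n+1}K\Bigr)^k\|\Delta^k\psi\|.
\end{align*}
By \eqref{eq:a}, the second moment of the right-hand side is at most $9(n+1)e^{-4k}$. The part of $R_t^\perp$ coming from $R_t-R_t^\circ$ has second moment at most $e^{-k/2}$. Thus, conditionally on any covariates in the event of Lemma \ref{lem:synth}, each coordinate of $R^\perp$ has a fit whose coefficient and residual have second moments at most $p^Ce^{-k/2}$. This is smaller than every power of $1/p$.

\textbf{(Step 5: proof of the statement (ii))}
The block $y$ consists of $m$ independent $k$-dimensional systems, mixed by a Haar matrix $O\in O(m)$ acting on the index of the copy. Under prior 0, all copies are of type 0. Under prior 1, the last copy is of type 1. Under prior 0 we have $A_y=I_m\otimes A_0$ for every $O$. Under prior 1, $A_y$ is at distance $\|A_0-A_1\|$ from this matrix.

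Arrange $m$ independent copies of $y^1$, $R^\perp$, and $\zeta$ as the columns of $\mathbf Y$, $\mathbf R_0$, and $Z_0$. Obtain $\mathbf R_1$ and $Z_1$ by setting the last columns to zero. By \eqref{eq:dec}, the block $y$ under prior $i$ is
\begin{align*}
 \mathbf YO+HZ_iO+\mathbf R_iO.
\end{align*}
The matrix $\mathbf YO$ has the law of $\mathbf Y$ and is independent of $O$, $Z_i$, $\mathbf R_i$, and the covariates. Rotating the fits of Step 4 preserves Frobenius norms, so \eqref{eq:absorb} holds for $\mathbf R_iO$ with probability $1-o(1)$. By Lemma \ref{lem:absorb}, we may delete $\mathbf R_iO$ from the observations at a cost $o(1)$. The distance between the two mixtures is therefore at most $\TV(Z_0O,Z_1O)+o(1)$.

The conditional law of $Z_iO$ given $Z_iZ_i^\top$ does not depend on $i$. It remains to compare the $\nu$-dimensional Wishart laws with $m$ and $m-1$ degrees of freedom. Their density ratio is proportional to the square root of the determinant. Under the latter law, the determinant is a product of independent $\chi^2_{m-j}$ variables, $1\le j\le\nu$. The Gaussian Poincar\'e inequality gives $(\Ep\chi_r)^2\ge r-1$. Hence the second moment of the density ratio is at most
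\begin{align*}
 \prod_{j=1}^\nu\frac{m-j}{m-j-1}=\frac{m-1}{m-1-\nu}=1+\frac1{99}.
\end{align*}
Consequently $\TV(Z_0O,Z_1O)\le1/(2\sqrt{99})<0.06$, which completes the proof.
\end{proof}

\section{Lemmas for the upper bound}

In this section, $\Sigma=I$, $x_0$ is deterministic, and $n\ge C\bar p$.

\begin{lemma}\label{lem:two}
With probability at least $1-C\delta$, we have $\|\hat\Psi^{-1}\hat\Phi-A\|\le C\kappa\sqrt{\bar p/n}$.
\end{lemma}

\begin{proof}
Put $Q=I+A^\top A$ and $\epsilon_t=Q^{-1/2}(w_t-A^\top w_{t+1})\sim N(0,I)$. By \eqref{def:model},
\begin{align}\label{eq:two}
 x_t=Q^{-1}Ax_{t-1}+Q^{-1}A^\top x_{t+1}+Q^{-1/2}\epsilon_t.
\end{align}
The vector $\epsilon_t$ is uncorrelated with $Aw_t+w_{t+1}=x_{t+1}-A^2x_{t-1}$. Hence the $\epsilon_t$ with $1\le t<n$ of one parity are independent of each other and of all states of the other parity.

Let $\tilde X$ have rows $(x_{2j-2}^\top,x_{2j}^\top)$. Its $r=\lfloor(\tilde n-1)/2\rfloor$ rows with even $j<\tilde n$ involve disjoint pairs of states. Given the odd-time states, \eqref{eq:two} shows that these rows form a matrix $M_0+Z(I_2\otimes Q^{-1/2})$, with $M_0$ fixed and $Z$ standard Gaussian. Multiply on the left by an $(r-2p)\times r$ matrix that has orthonormal rows and annihilates $M_0$. Then (F1) gives $\sigma_{2p}(\tilde X)\ge c\sqrt{n/\kappa}$ with probability at least $1-\delta$.

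Now condition on the even-time states. Let $E$ have rows $\epsilon_{2j-1}^\top$, let $\tilde\Pi$ project onto the column space of $\tilde X$, and put
\begin{align*}
 \Omega=\frac{E^\top(I-\tilde\Pi)E}{\tilde n-2p},\qquad(D_-,D_+)=E^\top\tilde X(\tilde X^\top\tilde X)^{-1}.
\end{align*}
By (F1), with probability at least $1-C\delta$, we have $\|\Omega-I\|\le C\sqrt{\bar p/n}\le1/2$ and $\|D_-\|\le C\sqrt{\kappa\bar p/n}$. Since $\hat\Psi=Q^{-1/2}\Omega Q^{-1/2}$ and $\hat\Phi=Q^{-1}A+Q^{-1/2}D_-$,
\begin{align*}
 \hat\Psi^{-1}\hat\Phi-A=Q^{1/2}(\Omega^{-1}-I)Q^{-1/2}A+Q^{1/2}\Omega^{-1}D_-.
\end{align*}
The claim follows from $I\preceq Q\preceq\kappa I$ and $\|A\|\le\sqrt\kappa$.
\end{proof}

\begin{lemma}[comparison with a reference matrix]\label{lem:gram}
Let $\rho(A)\le1$ and $V=\sum_{t<n}x_tx_t^\top$. There is a deterministic $\varrho\ge1$ with $\log\varrho\le C\{p+\log n+\log(1/\delta)/p\}$ such that, with probability at least $1-2\delta$,
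\begin{align*}
 \varrho^{-1}\Ep V\preceq V\preceq\varrho\,\Ep V.
\end{align*}
\end{lemma}

\begin{proof}
Let $X$ have rows $x_0^\top,\ldots,x_{n-1}^\top$, and put $X^0=X-\Ep X$. For $v\ne0$, let $\mathcal L_v$ be the linear map $w=(w_1,\ldots,w_n)\mapsto X^0v$. Put $s_v=\max_{t<n}\|v^\top A^t\|$, so that $\|\mathcal L_v\|_F\le ns_v$.

\textbf{(Step 1: many large singular values)}
We claim that
\begin{align}\label{eq:sv}
 \sigma_{2p}(\mathcal L_v)\ge e^{-Cp}s_v.
\end{align}
Write $\alpha(z)=v^\top(zI-A)^{-1}=\pi(z)/\det(zI-A)$, where $\pi$ is a row vector of polynomials of degree less than $p$. Let $z_*$ maximize $\|\alpha\|$ on the circle $|z|=e^{p/n}$. Cauchy's formula gives $s_v\le e^p\|\alpha(z_*)\|$.

Let $z_l$ be the solutions of $z^n=e^p$ in circular order, and consider the $4p$ nearest to $z_*$. They satisfy $|z_l-z_*|\le Cp/n$ and $|z_l-z_{l'}|\ge4|l-l'|/n$. Every eigenvalue of $A$ is at distance at least $p/n$ from $z_*$, so $|\det(z_lI-A)|\le C^p|\det(z_*I-A)|$. For any $p$ of these nodes, the absolute values at $z_*$ of the Lagrange basis polynomials sum to at most
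\begin{align*}
 \sum_{j=1}^p\frac{(Cp)^{p-1}}{(j-1)!\,(p-j)!}\le e^{Cp}.
\end{align*}
Hence fewer than $p$ of the nodes have $\|\pi(z_l)\|<e^{-Cp}\|\pi(z_*)\|$. We can thus select $3p$ nodes with $\|\alpha(z_l)\|\ge e^{-Cp}s_v$.

Allow complex inputs, which does not change singular values, and put $\hat w(z)=\sum_{t=1}^nz^{-t}w_t$. The map $w\mapsto(\hat w(z_l))_l$ is a bijection. Consider the inputs for which $\hat w(z_l)$ is a multiple of $\alpha(z_l)^*$ at the selected nodes and is zero at all other nodes. They form a space of dimension $3p$. Let $x_t^0$ be the response from rest. Requiring also $x_n^0=0$ leaves dimension at least $2p$. On this subspace, the recursion gives
\begin{align*}
 \sum_{t=0}^{n-1}z^{-t-1}v^\top x_t^0=\alpha(z)\hat w(z).
\end{align*}
Parseval's identity now yields
\begin{align*}
 n\|\mathcal L_vw\|^2\ge\sum_l|\alpha(z_l)\hat w(z_l)|^2\ge e^{-Cp}s_v^2\sum_l\|\hat w(z_l)\|^2\ge ne^{-(C+2)p}s_v^2\|w\|^2.
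\end{align*}
This proves \eqref{eq:sv}.

\textbf{(Step 2: uniformity)}
The matrix $X^0(\Ep X^{0\top}X^0)^{-1/2}$ has expected squared Frobenius norm $p$. By Gaussian concentration, its norm is at most $\sqrt p\,(1+\sqrt{2\log(1/\delta)})\le n$ with probability at least $1-\delta$. On this event, for all $v$,
\begin{align*}
 \|X^0v\|\le n\|\mathcal L_v\|_F,\qquad\|Xv\|\le2n|v|,\qquad\text{where }|v|^2:=v^\top(\Ep V)v=\|\Ep Xv\|^2+\|\mathcal L_v\|_F^2.
\end{align*}
Let $|v|=1$. If $\|\mathcal L_v\|_F\le1/(4n)$, then $\|Xv\|\ge1/2$ on this event. Otherwise, \eqref{eq:sv} gives $\sigma_{2p}(\mathcal L_v)\ge\sigma:=e^{-Cp}/(4n^2)$. Projecting on $2p$ leading left singular vectors and bounding the Gaussian density, we get $P(\|Xv\|\le\theta\sigma)\le\theta^{2p}$ for $\theta\in(0,1)$.

Choose $\theta=\sigma\delta^{1/p}/(12n)$, and take a $\theta\sigma/(4n)$-net of $\{|v|=1\}$ in the norm $|\cdot|$ with at most $(12n/(\theta\sigma))^p$ points. The union bound costs at most $(12n\theta/\sigma)^p=\delta$. Outside the exceptional events, $\theta\sigma/2\le\|Xv\|\le2n$ for all $|v|=1$, which proves the lemma.
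\end{proof}

\section{Construction of the two systems}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
\textbf{(Step 1: a unipotent matrix)}
Equip $\cP_k$ with the norm $\|q\|^2=\sum_{t\ge0}e^{-at}q(t)^2$, and identify it with $\R^k$ by an orthonormal basis. Define $J$ by $(J^\top q)(t)=q(t-1)$. Then $(J-I)^k=0$ and
\begin{align*}
 \|J^\top q\|^2=q(-1)^2+e^{-a}\|q\|^2.
\end{align*}
Thus $k-1$ singular values of $J$ equal $\lambda:=e^{-a/2}$. Since $\det J=1$, the remaining one is $\lambda^{1-k}\le e^{1/200}$.

For $|z|=1$ and $z\ne1$, we claim that
\begin{align}\label{eq:res}
 \|(I-zJ)^{-1}\|\le\frac5a\Bigl(1+\frac a{|1-z|}\Bigr)^k.
\end{align}
We use a standard Blaschke product argument (see \cite{Ni}). The contraction $T=\lambda J^{-1}$ is annihilated by $\mathfrak b(s)=((s-\lambda)/(1-\lambda s))^k$. Hence $(\lambda zI-T)^{-1}=\varphi(T)$, where $\varphi(s)=(1-\mathfrak b(s)/\mathfrak b(\lambda z))/(\lambda z-s)$ is holomorphic on the closed unit disc. Since $(I-zJ)^{-1}=-(\lambda zI-T)^{-1}T$, von Neumann's inequality gives
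\begin{align*}
 \|(I-zJ)^{-1}\|\le\frac2{(1-\lambda)|\mathfrak b(\lambda z)|}=\frac{2\lambda^{-k}}{1-\lambda}\Bigl(\frac{|1-\lambda^2z|}{|1-z|}\Bigr)^k.
\end{align*}
Now \eqref{eq:res} follows from $|1-\lambda^2z|\le|1-z|+a$.

\textbf{(Step 2: a family of stable systems)}
For $0<\eta\le e^{-k}$, consider the Riccati equation
\begin{align}\label{eq:ric}
 P=\eta I+J^\top P(I+P)^{-1}J.
\end{align}
On positive semi-definite matrices, the right-hand side is bounded and is monotone in $P$ and $\eta$. Iteration from zero therefore gives a solution $P_\eta\succeq\eta I$ that is monotone in $\eta$. Its norm $s$ satisfies $s\le\eta+1.011s/(1+s)$, so $s\le0.1$. Define
\begin{align*}
 \Sigma(\eta)=(I+P_\eta)^{-1},\qquad A(\eta)=\Sigma(\eta)J.
\end{align*}
These matrices satisfy the stated norm bounds. Equation \eqref{eq:ric} reads $P_\eta=\eta I+A(\eta)^\top(P_\eta+P_\eta^2)A(\eta)$, which implies $\rho(A(\eta))<1$. It also shows that the inverse spectral density, with respect to normalized measure on $|z|=1$, is
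\begin{align}\label{eq:spec}
 (I-zA(\eta))^*\Sigma(\eta)^{-1}(I-zA(\eta))=g(z)+\eta I,\qquad g(z):=(I-zJ)^*(I-zJ).
\end{align}

As $\eta\downarrow0$, $P_\eta$ decreases to a solution of \eqref{eq:ric} with $\eta=0$. The kernel of this solution is $J$-invariant, so the compression of $J$ to its range has determinant one. Let $\bar P$ be the solution restricted to its range. Taking determinants in \eqref{eq:ric} gives $\det(I+\bar P)=1$, so the range is trivial. Hence $P_\eta\to0$.

\textbf{(Step 3: separation)}
Put $\eta_1=e^{-k}$ and $P=P_{\eta_1}$. We show that $\|P\|\ge cka$. Let $S=(J^\top)^{-1}$, so that $(Sq)(t)=q(t+1)$. By \eqref{eq:ric}, $P^{-1}\preceq S^\top(I+P^{-1})S$ and $P^{-1}\preceq e^kI$. Iterating $L$ times gives, for $q\in\cP_k$,
\begin{align}\label{eq:test}
 \langle q,P^{-1}q\rangle\le\sum_{j=1}^L\|S^jq\|^2+e^k\|S^Lq\|^2\le\sum_{t=0}^{L-1}tq(t)^2+(L+e^k)\|S^Lq\|^2.
\end{align}
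Take $b=\lfloor(k-1)/4\rfloor\ge k/5$, $L=\lceil5000b/a\rceil$, and $\ell=L/b^2$. For large $k$, we have $1\le\ell\le C/(ka)$ and $a\ell\le1$. With the Chebyshev polynomials $T_j$, set
\begin{align*}
 D(t)=\frac1{2b+1}\sum_{|j|\le b}T_{|j|}\Bigl(1-\frac{2t}L\Bigr),\qquad q(t)=D(t)^3\Bigl(1-\frac tL\Bigr)^b\in\cP_k.
\end{align*}
At $t=L\sin^2\vartheta$, we have $D(t)=\sin((2b+1)\vartheta)/((2b+1)\sin\vartheta)$. Therefore $q(t)^2\le\min\{1,(\ell/t)^3\}$ on $[0,L]$, and $\sum_{t<L}tq(t)^2\le C\ell^2$. Since $|T_j'|\le j^2$ on $[-1,1]$, we have $D(t)\ge1-2t/\ell$ on $[0,L]$. Hence $q\ge1/2$ on $[0,\ell/14]$, and $\|q\|^2\ge c\ell$.

For $t=L(1+s)$ with $s\ge0$, we have $|D(t)|\le e^{2b\sqrt s}\le e^{b(1+s)}$. Consequently,
\begin{align*}
 e^{-a(t-L)/2}q(t)^2\le\bigl(s^2e^{6+6s-2500s}\bigr)^b\le e^{-10b}\le e^{-2k}.
\end{align*}
Summing against the remaining weight $e^{-a(t-L)/2}$ gives $\|S^Lq\|^2\le3e^{-2k}/a$. Since $a\ge k^{-4}$, the last term of \eqref{eq:test} is at most one for large $k$. It follows that
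\begin{align*}
 \|P\|\ge\frac{\|q\|^2}{\langle q,P^{-1}q\rangle}\ge\frac c\ell\ge cka.
\end{align*}

By Step 2, choose $0<\eta_0<\eta_1$ with $\|P_{\eta_0}\|\le\|P\|/4$, and set $(A_i,\Sigma_i)=(A(\eta_i),\Sigma(\eta_i))$. Then $\|\Sigma_0-\Sigma_1\|\ge\|P\|/1.1-\|P\|/4\ge\|P\|/2$. Since $\|A_0-A_1\|\ge\lambda\|\Sigma_0-\Sigma_1\|$, this proves (a).

\textbf{(Step 4: the difference process)}
By \eqref{eq:spec}, the two spectral densities differ by
\begin{align*}
 f=(g+\eta_0I)^{-1}-(g+\eta_1I)^{-1},\qquad 0\preceq f\preceq g^{-1},\quad f\preceq e^{-k}g^{-2}.
\end{align*}
Taking $R$ with spectral density $f$ proves (b).

Obtain $J_*$ from the singular value decomposition of $J$ by replacing the largest singular value with $\lambda$. Let $u,v$ be the corresponding singular vectors, and put $g_*=(I-zJ_*)^*(I-zJ_*)$. Then $g_*\succeq(1-\lambda)^2I\succeq(a^2/9)I$. Moreover, $J-J_*$ is a multiple of $uv^\top$, and $J^\top J-J_*^\top J_*$ is a multiple of $vv^\top$. Hence the range of $g_*(z)-g(z)$ lies in the span of $u$ and $v$ for every $z$.

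Define $R^\circ$ by applying to $R$ the filter with transfer function
\begin{align*}
 \mathbf 1\{|1-z|\le16a\}\,(I-g_*^{-1}g).
\end{align*}
This function is conjugate symmetric, so $R^\circ$ is real. Outside the band $|1-z|\le16a$, \eqref{eq:res} bounds the spectral density of $R-R^\circ$ by $e^{-k}(5/a)^4(17/16)^{4k}\le Ca^{-4}e^{-3k/4}$. Inside the band, that density is $g_*^{-1}gfgg_*^{-1}$, whose norm is at most $Ca^{-4}e^{-k}$. The spectral density of $\Delta^kR^\circ$ vanishes outside the band, and inside it has norm at most
\begin{align*}
 Ca^{-4}|1-z|^{2k}\|g^{-1}\|\le Ca^{-6}(17a)^{2k}.
\end{align*}
Taking traces and using $a\ge k^{-4}$ gives both moment bounds in (c).

Finally, $I-g_*^{-1}g=\operatorname{adj}(g_*)\,(g_*-g)/\det g_*$, and the adjugate is a Laurent polynomial in $z$ with exponents of absolute value less than $k$. Thus $R_t^\circ=\sum_{|j|<k}M_j\varsigma_{t-j}$ for fixed matrices $M_j$ and a process $\varsigma$ with values in the span of $u$ and $v$. The vectors $R_0^\circ,\ldots,R_{k-1}^\circ$ involve fewer than $3k$ values of $\varsigma$. This proves the rank bound.
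\end{proof}

\section{Interpolation of the difference process}

\begin{proof}[Proof of Lemma \ref{lem:absorb}]
Condition on $(X,U,R,G')$, and write
\begin{align*}
 XG^\top+Y+R=X(G+G')^\top+\{Y+(R-XG'^\top)\}.
\end{align*}
Shifting $G$ by $G'$ changes its law by at most $\frac{p^2}2\sum_{i,j}|G'_{ij}|\le\frac{p^3}2\|G'\|_F$ in total variation. By Pinsker's inequality, shifting $Y$ changes its law by at most $\frac{\sqrt5}2\|R-XG'^\top\|_F$. On the event \eqref{eq:absorb}, the sum is at most $2/p$.
\end{proof}

\begin{lemma}\label{lem:jackson}
Let $\psi$ be a real sequence on $r$ consecutive integers, and let $K\ge2k$. In the Euclidean norm, $\operatorname{dist}(\psi,\cP_K)\le(r/K)^k\|\Delta^k\psi\|$.
\end{lemma}

\begin{proof}
We use the classical difference operator of the discrete Chebyshev polynomials. On $\{0,\ldots,r-1\}$, the form $\sum_{t=0}^{r-2}(t+1)(r-1-t)(\Delta\psi_t)^2$ is represented by the symmetric operator
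\begin{align*}
 \psi\mapsto t(r-t)\Delta\psi_{t-1}-(t+1)(r-1-t)\Delta\psi_t.
\end{align*}
It maps $t^j$ to $j(j+1)t^j$ plus terms of lower degree. Hence its eigenvalues on $\cP_j^\perp$ are at least $j^2$. The weights are at most $r^2/4$, so $\operatorname{dist}(\psi,\cP_j)\le\frac r{2j}\|\Delta\psi\|$. Since $\Delta$ maps $\cP_j$ onto $\cP_{j-1}$, subtracting a polynomial from $\psi$ improves this to
\begin{align*}
 \operatorname{dist}(\psi,\cP_j)\le\frac r{2j}\operatorname{dist}(\Delta\psi,\cP_{j-1}).
\end{align*}
Iterate for $j=K,\ldots,K-k+1$, all of which exceed $K/2$.
\end{proof}

\subsection{Stationary covariates}

\begin{lemma}\label{lem:osc}
Let $q$ be a random vector of polynomials in $\cP_{2k}$, and let $\xi>0$. There is a stationary autoregression $x_t\in\R^{2k}$, independent of $q$, with parameters $(B,I)$ and $\|B\|<1$, for which the following holds. Some matrix $G'$, a function of $(q,x_0)$, satisfies
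\begin{align*}
 \|G'\|_F+\Bigl(\sum_{t=0}^n\|q_t-G'x_t\|^2\Bigr)^{1/2}\le\xi
\end{align*}
with probability at least $1-\xi$.
\end{lemma}

\begin{proof}
Let $O_h$ be the direct sum of the plane rotations by $h,2h,\ldots,kh$, and let $e=(1,0,\ldots,1,0)^\top$. For $j<2k$, a divided difference of order $j$ of $\omega\mapsto e^{i\omega t}$ at nodes among $\pm h,\ldots,\pm kh$ tends to $(it)^j/j!$ as $h\to0$. Hence there are real matrices $G_h$, linear in $q$, such that $G_hO_h^te\to q_t$ for $0\le t\le n$. Fix $h$ so that the Euclidean error over these times is at most $\xi/2$ with probability at least $1-\xi/2$.

Take $B=\sqrt{1-\gamma}\,O_h$ and $x_0=\zeta/\sqrt\gamma$ with $\zeta\sim N(0,I)$. This process is stationary. Using the same $\zeta$ and noise for all $\gamma$, we have $\sqrt\gamma\,x_t\to O_h^t\zeta$ as $\gamma\downarrow0$. Almost surely, each planar block of $\zeta$ is nonzero. There is then a direct sum $D_\zeta$ of scaled rotations with $D_\zeta\zeta=e$, and it commutes with $O_h$. For $G'=\sqrt\gamma\,G_hD_\zeta$, we get $G'\to0$ and $G'x_t\to G_hO_h^te$ almost surely. It remains to fix $\gamma$ small enough.
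\end{proof}

\subsection{Covariates started at rest}

Let $e_0,\ldots,e_{K-1}$ be the standard basis of $\R^K$, and let $N$ be the nilpotent shift with $N^ie_0=e_i$. For $q\in\cP_K$, put $|q|_*=\max_{|t|\le n}2^{-\max(t,0)}|q(t)|$, the maximum being over integers.

\begin{lemma}\label{lem:synth}
Let $n\ge\max(K,20)$. Let $x_t\in\R^{10K}$ consist of ten independent systems with parameters $(I+4N,I)$, started at rest. With probability at least $1-C/n$, there is a linear map $q\mapsto\theta$, depending measurably on $x$, such that for all $q\in\cP_K$,
\begin{align*}
 \max_i|\theta_i|\le n^{21}|q|_*,\qquad\max_{1\le t\le n}|\theta^\top x_t-q(t)|\le n^{21}|q|_*.
\end{align*}
\end{lemma}

\begin{proof}
\textbf{(Step 1: deconvolution of the noise)}
Let $w^r_{s,i}$ be coordinate $i$ of the noise of copy $r$ at time $s$, and put
\begin{align*}
 F_r(z,\zeta)=\sum_{s=1}^n\sum_{i<K}w^r_{s,i}z^{s-1}\zeta^i.
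\end{align*}
At each point of the bidisc, the ten variables $\operatorname{Re}F_r$ are i.i.d.\ centered Gaussians with variance at least one. Hence $\Ep\|F\|^{-8}\le\Ep(\chi_{10}^2)^{-4}<\infty$. By Markov's inequality, with probability at least $1-C/n$,
\begin{align*}
 \int\|F\|^{-8}\le n,\qquad\sum_{r,s,i}|w^r_{s,i}|\le n^4.
\end{align*}
On this event, $\|F\|\le n^4$ on the bidisc. Then (F3) gives $\sum_rh_rF_r=1$ with $\int\|h\|^2\le3n^{25}$. In terms of Taylor coefficients,
\begin{align*}
 \int\|h\|^2=\pi^2\sum_{r,l,j}\frac{|h^r_{l,j}|^2}{(l+1)(j+1)}.
\end{align*}
So the coefficients with $l<n$ and $j<K$ have Euclidean norm at most $n^{14}$. They solve the real linear system
\begin{align}\label{eq:bezout}
 \sum_rh_rF_r\equiv1\pmod{z^n,\ \zeta^K}.
\end{align}
Replace them with the minimum norm solution of this system. It is real and measurable, and it satisfies $\sum_{r,l,j}|h^r_{l,j}|\le10n^{16}$.

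\textbf{(Step 2: reproducing a polynomial)}
Put $B=I+4N$, and define $v\in\R^K$ by $v_i=4^{-i}\Delta^iq(1)$. Newton's formula gives, for all integers $t$ and all $i\ge0$,
\begin{align*}
 \phi(t,i):=v^\top B^{t-1}N^ie_0=4^{-i}\Delta^iq(t).
\end{align*}
This vanishes for $i\ge K$. For $-n\le t\le1$ and $i<K$, we have $|\phi(t,i)|\le4^{-i}2^i2^{i+1}|q|_*=2|q|_*$.

Define the block of $\theta$ for copy $r$ by $\theta_r^\top=\sum_{l<n,\,j<K}h^r_{l,j}v^\top B^{-l}N^j$. Its entries are $\sum_{l,j}h^r_{l,j}\phi(1-l,i+j)$, which gives the first bound. Moreover,
\begin{align*}
 \theta^\top x_t=\sum_r\sum_{l<n,\,j<K}\ \sum_{s\le t,\,i<K}h^r_{l,j}\,w^r_{s,i}\,\phi(t+1-s-l,\,i+j).
\end{align*}
By \eqref{eq:bezout}, the terms with $s+l\le t$ sum to $\phi(t,0)=q(t)$. In every other term, the first argument of $\phi$ lies in $[-n,0]$. These terms contribute at most $10n^{16}\cdot n^4\cdot2|q|_*\le n^{21}|q|_*$.
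\end{proof}

\end{document}
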